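\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}

\title{A note on the triangle inequality and the comparison problem for Gini means of $n$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve two problems on the Gini means $G_{r,s}(x)=(\sum x_i^r/\sum x_i^s)^{1/(r-s)}$ of a fixed number $n\ge3$ of variables.
Their solutions were known for $n=2$ and for all $n$ simultaneously.
We prove that $G_{r,s}$, $s\le r$, satisfies the triangle inequality if, and only if, either $0\le s\le 1\le r$, or $0<s\le r<1$ and
$$
n\le 2+2\,\frac{r+s-1}{1-r}\left(\frac{1-s}{1-r}\right)^{s/(r-s)}.
$$
We also prove that $G_{r,s}\le G_{p,q}$ holds for all vectors with entries in an interval as soon as it holds for those with $n-1$ equal entries.
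Finally, we show by an example that no fixed finite set of test vectors suffices.
This disproves a conjecture of Gr\"unwald and P\'ales for every $n\ge 3$.
\end{abstract}

{\bf Subj. Class.}: {Primary 26E60, 26D15}

\section{Introduction}
Our notation is essentially that of \cite{GP}. The means studied in this note were introduced in 1938 by Gini \cite{Gini},
and their triangle inequality goes back to Beckenbach \cite{Beck} and Dresher \cite{Dresher}.
A general account of means and their inequalities is given in \cite{Bullen}.

Let $\R_+=(0,\infty)$. For $r,s\in\R$, the Gini mean of $x=(x_1,\dots,x_n)\in\R_+^n$ is
$$
G_{r,s}(x)=\begin{cases}
\displaystyle\left(\frac{x_1^r+\dots+x_n^r}{x_1^s+\dots+x_n^s}\right)^{1/(r-s)}&\text{if}\ r\ne s,\\[4mm]
\displaystyle\exp\left(\frac{x_1^r\log x_1+\dots+x_n^r\log x_n}{x_1^r+\dots+x_n^r}\right)&\text{if}\ r=s.
\end{cases}
$$
It is a smooth symmetric function of $x$, homogeneous of degree one, and $G_{r,0}$ is the power mean of order $r$.
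Since $G_{r,s}=G_{s,r}$, we always write the larger parameter first. With $x^\lambda=(x_1^\lambda,\dots,x_n^\lambda)$ we have
\begin{equation}\label{eq:scale}
G_{\lambda r,\lambda s}(x)=G_{r,s}(x^\lambda)^{1/\lambda},\qquad \lambda\ne0.
\end{equation}

We shall use two further descriptions of these means. For $t>0$ put
$$
\chi_{r,s}(t)=\frac{t^r-t^s}{r-s}\quad\text{if}\ r\ne s,\qquad \chi_{r,r}(t)=t^r\log t.
$$
Then $G_{r,s}(x)-1$ has the same sign as $\sum_i\chi_{r,s}(x_i)$.
Next, let $f[y,z]=(f(z)-f(y))/(z-y)$ be the divided difference of a smooth function $f$, with $f[y,y]=f'(y)$. Then
\begin{equation}\label{eq:K}
\log G_{r,s}(x)=K_x[s,r],\qquad\text{where}\quad K_x(\tau)=\log\sum_{i=1}^n x_i^\tau.
\end{equation}
The function $K_x$ is convex, and it is strictly convex unless all the $x_i$ are equal.

We want to know for which parameters the triangle (or Minkowski) inequality
\begin{equation}\label{eq:M}
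G_{r,s}(x+y)\le G_{r,s}(x)+G_{r,s}(y)
\end{equation}
and the comparison inequality
\begin{equation}\label{eq:C}
G_{r,s}(x)\le G_{p,q}(x)
\end{equation}
are true. For power means the answers are classical and do not depend on $n\ge2$. For Gini means they do.
If the inequalities are required for all $n$ at once, the problems were solved in \cite{Los} and \cite{DL}.
For $n=2$ they were solved in \cite{LP} and \cite{Pal88,Pal92}, and the admissible sets of parameters are strictly larger.

The case of a fixed $n\ge3$ was studied recently by Gr\"unwald and P\'ales \cite{GP,GP2}.
They left the comparison problem open and formulated two conjectures about it in \cite[Section 4]{GP}.
To our knowledge, the range of validity of \eqref{eq:M} was not known for any $n\ge 3$ either.

\section{When does $G_{r,s}$ satisfy the triangle inequality?}
Dresher \cite{Dresher} proved \eqref{eq:M} for $0\le s\le1\le r$. By the results of Losonczi \cite{Los}, no other parameters work for all $n$;
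see \cite{PP} for the corresponding convexity problem on subintervals.
Losonczi and P\'ales \cite{LP} showed that for $n=2$ the necessary and sufficient condition is $0\le s\le 1\le r+s$.
The two ranges differ by the triangle $s\le r<1\le r+s$.

For $0<s\le r<1$ we define
$$
N(r,s)=2+2\,\frac{r+s-1}{1-r}\left(\frac{1-s}{1-r}\right)^{s/(r-s)},
$$
where the last factor is understood as its limit $e^{r/(1-r)}$ if $r=s$.
We prove in Theorem \ref{thm1} that \eqref{eq:M} holds if $n\le N(r,s)$.
Theorem \ref{thm2} shows that this completes the list for every $n\ge3$. The reverse inequality is settled along the way.

\subsection{Positive results}

The following theorem also contains the classical cases, which need no additional work.

\begin{thm}\label{thm1}
Let $n\ge2$. Suppose that either $0\le s\le1\le r$, or $0<s\le r<1$ and $n\le N(r,s)$. Then \eqref{eq:M} holds for all $x,y\in\R_+^n$.
If $s\le 0\le r\le 1$, then the reverse inequality holds for all $x,y\in\R_+^n$.
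\end{thm}
\begin{proof}
We write $G=G_{r,s}$ and $\chi=\chi_{r,s}$. By homogeneity, \eqref{eq:M} is equivalent to the convexity of $G$ on $\R_+^n$,
and the reverse inequality is equivalent to its concavity.

\emph{Step 1. A second order criterion.} In this step $s\le r$ are arbitrary.
The function $w(t)=t^{-s}\chi(t)$ increases from $-1/(r-s)$ (from $-\infty$ if $r=s$) to $\infty$. It satisfies $tw'=1+(r-s)w$, and
\begin{equation}\label{eq:der}
\chi'(t)=t^{s-1}\bigl(1+rw(t)\bigr),\qquad \chi''(t)=t^{s-2}\bigl(r+s-1-r(1-r)w(t)\bigr).
\end{equation}
We claim that $G$ is convex if, and only if, all $x\in\R^n_+$ and $h\in\R^n$ with
\begin{equation}\label{eq:have}
\sum_{i=1}^n\chi(x_i)=0\quad\text{and}\quad\sum_{i=1}^n\chi'(x_i)h_i=0
\end{equation}
satisfy
\begin{equation}\label{eq:todo}
\sum_{i=1}^n\chi''(x_i)h_i^2\ge0.
\end{equation}
Indeed, by homogeneity the Hessian of $G$ at $x$ annihilates $x$, while $\nabla G(x)\cdot x=G(x)>0$.
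So it suffices to test the Hessian at points with $G(x)=1$ and in directions $h$ orthogonal to $\nabla G(x)$.
At such a point \eqref{eq:der} gives
\begin{equation}\label{eq:euler}
\sum_{i=1}^n x_i\chi'(x_i)=\sum_{i=1}^n x_i^s>0.
\end{equation}
We put $\gamma(\tau)=G(x+\tau h)$ and differentiate the identity $\sum_i\chi\bigl((x_i+\tau h_i)/\gamma(\tau)\bigr)=0$ at $\tau=0$.
The first derivative gives $\sum_i\chi'(x_i)h_i=\gamma'(0)\sum_ix_i^s$.
If this vanishes, the second derivative gives $\sum_i\chi''(x_i)h_i^2=\gamma''(0)\sum_ix_i^s$.
This proves the claim. In the same way, concavity of $G$ corresponds to the reverse of \eqref{eq:todo}.

The function $\chi$ is convex if $0\le s\le1\le r$ and concave if $s\le0\le r\le1$, so these two cases are finished.
From now on let $0<s\le r<1$ and $2\le n\le N(r,s)$. In particular, $r+s\ge1$.

\emph{Step 2. The meaning of $N(r,s)$.} By \eqref{eq:der}, $\chi$ has exactly one critical point $t_0$, which is its minimum, and exactly one inflection point $t_1>t_0$.
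They are given by
$$
w(t_0)=-\frac1r\quad\text{and}\quad w(t_1)=\frac{r+s-1}{r(1-r)},
$$
and $\chi''$ is positive on $(0,t_1)$ and negative on $(t_1,\infty)$.
We find that $(t_1/t_0)^{r-s}=(1-s)/(1-r)$ if $r>s$, and $t_1/t_0=e^{1/(1-r)}$ if $r=s$. Since $\chi=t^sw$, it follows that
\begin{equation}\label{eq:N}
N(r,s)=2+2\,\frac{\chi(t_1)}{|\chi(t_0)|}.
\end{equation}
We set $g=\chi-\chi(t_0)\ge0$ and $M=g(t_1)$. Then $n\le N(r,s)$ and \eqref{eq:have} imply
\begin{equation}\label{eq:budget}
\sum_{i=1}^n g(x_i)=n|\chi(t_0)|\le 2M.
\end{equation}

\emph{Step 3. Two estimates in one variable.} The function $g$ maps $(t_0,\infty)$ increasingly onto $(0,\infty)$. We define $\kappa$ and $\varrho$ by
$$
\kappa(g(t))=\frac{g''(t)}{g'(t)^2}\quad\text{for}\ t>t_0,\qquad\varrho(t)=\frac{g'(t)^2}{g''(t)}\quad\text{for}\ 0<t<t_1.
$$
Thus $\kappa>0$ on $(0,M)$ and $\kappa(M)=0$. We are going to show that for $0<v<M$
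\begin{equation}\label{eq:est1}
\kappa(v)+\kappa(2M-v)\ge0
\end{equation}
and
\begin{equation}\label{eq:est2}
\varrho(t)\le\frac{g(t)}{v\,\kappa(v)}\quad\text{for all}\ t>0\ \text{with}\ g(t)\le v.
\end{equation}
Let $\alpha=1-r$ and $\beta=1-s$, so that $0<\alpha\le\beta$ and $\alpha\le1/2$. For $t\ne t_0$ we put
$$
\eta(t)=\frac{tg''(t)}{g'(t)}=-\alpha+\frac{s}{1+rw(t)}.
$$
On $(0,t_0)$ we have $\eta<-\beta$. On $(t_0,\infty)$ the function $\eta$ decreases from $\infty$ to $-\alpha$, and $\eta(t_1)=0$.
From $rtw'=s+(r-s)(1+rw)$ we get $t\eta'=-(\eta+\alpha)(\eta+\beta)$. Moreover, $(tg')'=(1+\eta)g'$.
Differentiating $\kappa\circ g=\eta/(tg')$ and $\varrho=tg'/\eta$, we therefore obtain
\begin{equation}\label{eq:Q}
\kappa'(g(t))=-\frac{Q(\eta(t))}{(tg'(t))^2}\quad\text{and}\quad\varrho'(t)=g'(t)\,\frac{Q(\eta(t))}{\eta(t)^2},
\end{equation}
where $Q(\eta)=2\eta^2+(1+\alpha+\beta)\eta+\alpha\beta$.

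The polynomial $Q$ increases on $[-\alpha,\infty)$, because $Q'(-\alpha)=1+\beta-3\alpha\ge1-2\alpha\ge0$.
Hence $Q(\eta)\ge\alpha\beta$ on $(t_0,t_1)$ and $Q(\eta)\le\alpha\beta$ on $(t_1,\infty)$.
As $1+\eta>0$ on $(t_0,\infty)$, the function $tg'$ is positive and increasing there.
With $c=\alpha\beta/(t_1g'(t_1))^2$, the first formula in \eqref{eq:Q} now gives $\kappa'\le-c$ on $(0,M)$ and $\kappa'\ge-c$ on $(M,\infty)$.
Consequently, $\kappa(v)\ge c(M-v)$ for every $v>0$, and \eqref{eq:est1} follows.

To prove \eqref{eq:est2}, we note that $\varrho$ is smooth on $(0,t_1)$, that $\varrho(t_0)=g(t_0)=0$, and that
$$
\frac{Q(\eta)}{\eta^2}=2+\frac{1+\alpha+\beta}{\eta}+\frac{\alpha\beta}{\eta^2}.
$$
On $(0,t_0)$ this expression is at most $2$, since $\eta<-\beta$. Integrating the second formula in \eqref{eq:Q} from $t$ to $t_0$, we get $\varrho(t)\le2g(t)$ for $t\le t_0$.
On $(t_0,t_1)$ the expression is at least $2$ and increases with $t$. The same is then true of $\varrho(t)/g(t)$, which is its average over $(t_0,t)$ with the weight $g'$.
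Now let $v=g(t_*)$ with $t_0<t_*<t_1$. If $g(t)\le v$, then $t\le t_*$, and the last two observations give $\varrho(t)\le g(t)\varrho(t_*)/v$.
This is \eqref{eq:est2}, because $\varrho(t_*)=1/\kappa(v)$.

\emph{Step 4. Proof of \eqref{eq:todo}.} Let $x$ and $h$ satisfy \eqref{eq:have}.
If $x_i\le t_1$ for all $i$, then every term in \eqref{eq:todo} is non-negative. So we may suppose that $x_1>t_1$. We put $v=2M-g(x_1)<M$. By \eqref{eq:budget},
$$
0\le\sum_{i=2}^ng(x_i)\le v,
$$
and in particular $x_i<t_1$ for $i\ge2$. If $v=0$, then $x_2=\dots=x_n=t_0$. In this case \eqref{eq:have} forces $h_1=0$ and \eqref{eq:todo} is clear.
If $v>0$, then \eqref{eq:have}, the Cauchy--Schwarz inequality and \eqref{eq:est2} yield
$$
g'(x_1)^2h_1^2=\Bigl(\sum_{i=2}^ng'(x_i)h_i\Bigr)^2\le\sum_{i=2}^n\varrho(x_i)\cdot\sum_{i=2}^ng''(x_i)h_i^2\le\frac1{\kappa(v)}\sum_{i=2}^ng''(x_i)h_i^2.
$$
Since $g''(x_1)=\kappa(2M-v)g'(x_1)^2$, we conclude from \eqref{eq:est1} that
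\[
\sum_{i=1}^n\chi''(x_i)h_i^2\ge\bigl(\kappa(2M-v)+\kappa(v)\bigr)g'(x_1)^2h_1^2\ge0.\qedhere
\]
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] The condition $2\le N(r,s)$ means $r+s\ge1$. For $n=2$ we thus recover the sufficiency part of the theorem of Losonczi and P\'ales \cite{LP}.
\item[(ii)] The use of the quotient $g''/g'^2$ is due to Debreu and Koopmans \cite{DK}, and \eqref{eq:est1} is an analogue of their condition on the sum of two convexity indices.
Their results concern the convexity of all sublevel sets of a sum of functions of separate variables.
This property fails for $\sum_ig(x_i)$, and the proof above depends on the restriction \eqref{eq:budget} of the level.
\end{enumerate}
\end{rem}

\subsection{Counterexamples}
\begin{thm}\label{thm2}
Let $n\ge3$ and $s\le r$. If \eqref{eq:M} holds for all $x,y\in\R^n_+$, then either $0\le s\le 1\le r$, or $0<s\le r<1$ and $n\le N(r,s)$.
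If the reverse inequality holds for all $x,y\in\R_+^n$, then $s\le0\le r\le1$.
\end{thm}
\begin{proof}
We keep the notation of the previous proof. Let us call $t>0$ admissible if $2\chi(t)+(n-2)\chi(z)=0$ for some $z>0$. Then
$$
x=(t,t,z,\dots,z)\quad\text{and}\quad h=(1,-1,0,\dots,0)
$$
satisfy \eqref{eq:have}. By Step 1 of that proof, the function
$$
B(t)=t^{2-s}\chi''(t)=r+s-1-r(1-r)w(t)
$$
is non-negative at all admissible points if $G$ is convex, and non-positive there if $G$ is concave.
The point $t=1$ is always admissible, and $B(1)=r+s-1$.
If $r>0$, then $\chi$ takes all non-negative values, so every $t\le1$ is admissible.
If $s<0$, then $\chi$ takes all non-positive values, so every $t\ge1$ is admissible. Finally,
\begin{equation}\label{eq:B0}
\lim_{t\to0}B(t)=\frac{s(1-s)}{r-s}\quad\text{if}\ r>s,\qquad B(t)=2s-1-s(1-s)\log t\quad\text{if}\ r=s.
\end{equation}

Let $G$ be convex. Then $r+s\ge1$, hence $r>0$, and \eqref{eq:B0} gives $0\le s\le1$. If $r\ge1$, we are done.
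Otherwise $0<s\le r<1$. Suppose that $n>N(r,s)$. By \eqref{eq:N}, this means $2\chi(t_1)+(n-2)\chi(t_0)<0$.
The same strict inequality holds with some $t>t_1$ in place of $t_1$.
Since $\chi(z)\to\infty$ as $z\to\infty$, this $t$ is admissible. But $B(t)<0$, which is a contradiction.

Let $G$ be concave. Then $r+s\le1$. If $s>0$, then $0<s\le r<1$, and by \eqref{eq:B0} the function $B$ is positive at small admissible points. Hence $s\le0$.
If $s=0$, then $0\le r\le1$. If $s<0$, then $B(t)\le0$ for all $t\ge1$. Since $w(t)\to\infty$ as $t\to\infty$, this again forces $0\le r\le1$.
\end{proof}

\begin{rem}
We have $N(3/4,1/2)=10$. Thus $\bigl(\sum x_i^{3/4}/\sum x_i^{1/2}\bigr)^4$ satisfies the triangle inequality for up to ten variables, and for no larger number.
The continuous function $r\mapsto N(r,1/2)$ equals $2$ at $r=1/2$ and tends to infinity as $r\to1$.
So every $n\ge2$ is the largest admissible number of variables for some Gini mean.
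\end{rem}

\section{When does $G_{r,s}\le G_{p,q}$ hold?}
In this section $s\le r$ and $q\le p$. We fix an interval $I\subset\R_+$ with endpoints $a<b$ and put $T=b/a$, where $T=\infty$ if $a=0$ or $b=\infty$.
As in \cite{GP}, we denote by $\Gamma_n(I)$ the set of all parameters for which \eqref{eq:C} holds on $I^n$.

Dar\'oczy and Losonczi \cite{DL} showed that \eqref{eq:C} holds on $\R_+^n$ for all $n$ exactly if $s\le q$ and $r\le p$.
The sets $\Gamma_2(I)$ were found by P\'ales \cite{Pal88,Pal92}, see also \cite[Theorem 2]{GP}.
For $T<\infty$ they are given by $r+s\le p+q$ together with \eqref{eq:C} at the single point $(a,b)$.
Gr\"unwald and P\'ales \cite{GP} proved that $\Gamma_n(I)$ decreases with $n$.
For $T<\infty$ they also described it by the Lagrange conditions of a minimum problem in $n$ variables.
Their Conjecture 1 states that, for $n\ge3$ and $T<\infty$, the set $\Gamma_n(I)$ is given by $r+s\le p+q$ together with \eqref{eq:C} at the two points $(a,\dots,a,b)$ and $(a,b,\dots,b)$.

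In Theorem \ref{thm3} we characterize $\Gamma_n(I)$, for all $n$ and $I$, by an inequality in one real variable.
It shows that vectors of the conjectured shape are the right ones.
However, by Theorem \ref{thm4} their entries cannot be restricted to the endpoints of $I$, and the conjecture is false.

\subsection{Positive results}
\begin{thm}\label{thm3}
Let $n\ge2$. Then \eqref{eq:C} holds for all $x\in I^n$ if, and only if,
\begin{equation}\label{eq:test}
G_{r,s}(t,\underbrace{1,\dots,1}_{n-1})\le G_{p,q}(t,\underbrace{1,\dots,1}_{n-1})
\end{equation}
for all $1/T<t<T$. More precisely:
\begin{enumerate}
\item[(a)] If $s\le q$ and $r\le p$, then \eqref{eq:C} holds everywhere.
\item[(b)] If $s\ge q$, $r\ge p$ and $(r,s)\ne(p,q)$, then \eqref{eq:C} fails at every non-constant vector.
\item[(c)] If $q<s\le r<p$, then \eqref{eq:C} holds on $I^n$ if, and only if, \eqref{eq:test} holds for $1/T<t<1$.
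\item[(d)] If $s<q\le p<r$, then \eqref{eq:C} holds on $I^n$ if, and only if, \eqref{eq:test} holds for $1<t<T$.
\end{enumerate}
\end{thm}
\begin{proof}
If $1/T<t<T$, then a multiple of $(t,1,\dots,1)$ lies in $I^n$. Hence \eqref{eq:test} is necessary.
The four cases cover all parameters. Statements (a) and (b) follow from \eqref{eq:K} and the (strict) convexity of $K_x$.
By \eqref{eq:scale} with $\lambda=-1$, inequality \eqref{eq:C} is equivalent to $G_{-q,-p}(x^{-1})\le G_{-s,-r}(x^{-1})$, which reduces (d) to (c).
It remains to prove the sufficiency in (c). So let $q<s\le r<p$.

We put $S(y)=\log(1+e^y)$ and $\sigma=S'$. The function $\sigma$ is positive and increasing, and $S[y,z]$ is its mean value between $y$ and $z$.
So $S[y,z]$ is positive and increasing in both arguments. For $L\in\R$ and $h\ge0$ we define
$$
\Delta(L,h)=S[L+hq,L+hp]-S[L+hs,L+hr].
$$
If $x$ has $j\ge1$ entries equal to $e^h$ and its other $k\ge1$ entries are equal to $1$, then $K_x(\tau)=\log k+S(\log(j/k)+h\tau)$. By \eqref{eq:K},
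\begin{equation}\label{eq:two}
\log G_{p,q}(x)-\log G_{r,s}(x)=h\,\Delta\bigl(\log(j/k),h\bigr).
\end{equation}

\emph{Step 1. Dependence on $L$.} We show that for $h>0$
\begin{equation}\label{eq:mono}
\Delta(L,h)\ge0\quad\text{and}\quad L'<L\qquad\text{imply}\qquad\Delta(L',h)>0.
\end{equation}
Let $F_1$ and $F_2$ be the distribution functions of the uniform probability measures on $[s,r]$ and $[q,p]$, respectively. If $r=s$, the first of these is a Dirac measure.
There is $\tau_0\in[s,r]$ such that $W=F_1-F_2$ is negative on $(q,\tau_0)$ and positive on $(\tau_0,p)$. Integration by parts gives
$$
\Delta(L,h)=h\int_q^pW(\tau)\,\sigma'(L+h\tau)\,d\tau.
$$
As $\log\sigma'(y)=y-2S(y)$ is strictly concave, the positive function $R(\tau)=\sigma'(L'+h\tau)/\sigma'(L+h\tau)$ is strictly increasing. Therefore
$$
\Delta(L',h)-R(\tau_0)\Delta(L,h)=h\int_q^pW(\tau)\bigl(R(\tau)-R(\tau_0)\bigr)\sigma'(L+h\tau)\,d\tau>0,
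$$
which proves \eqref{eq:mono}.

\emph{Step 2. From affine to convex functions.} Suppose that $\Delta(L,h)\ge0$ for all $0\le h\le H$.
Let $u$ be a smooth convex function on $\R$ with $u(0)\le L$ and $0\le u'\le H$. We claim that
\begin{equation}\label{eq:key}
S[u(q),u(p)]\ge S[u(s),u(r)].
\end{equation}
By \eqref{eq:mono} and $\Delta(\cdot,0)=0$, we know that $\Delta(L',h)\ge0$ for all $L'\le L$ and $0\le h\le H$.

First let $0\notin(s,r)$. Let $\ell(\tau)=L'+h\tau$ be the secant of $u$ through $s$ and $r$, or the tangent if $r=s$.
Then $0\le h\le H$ and $u\ge\ell$ outside $(s,r)$. In particular, $L'\le u(0)\le L$, and so
$$
S[u(q),u(p)]\ge S[\ell(q),\ell(p)]\ge S[\ell(s),\ell(r)]=S[u(s),u(r)].
$$

Now let $s<0<r$. We put $L'=u(0)$, $h_1=u[s,0]$ and $h_2=u[0,r]$. By convexity,
$$
0\le h_1\le h_2\le H,\qquad u(q)\ge L'+h_1q,\qquad u(p)\ge L'+h_2p.
$$
If $h_2=0$, this already gives \eqref{eq:key}. So let $h_2>0$, and consider the increasing function $\psi(y)=\sigma(L'+y)-S[u(s),u(r)]$. We know that
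\begin{equation}\label{eq:psi}
\int_{h_1s}^{h_2r}\psi=0\qquad\text{and}\qquad\int_{h_jq}^{h_jp}\psi\ge\frac{p-q}{r-s}\int_{h_js}^{h_jr}\psi\quad\text{for}\ j=1,2,
\end{equation}
where the inequality comes from $\Delta(L',h_j)\ge0$. To obtain \eqref{eq:key}, it is enough to show that $\int_{h_1q}^{h_2p}\psi\ge0$.
Observe that $p/r>1$ and $q/s>1$, and that $(p-q)/(r-s)=(p+|q|)/(r+|s|)$ lies between these two numbers.

If $p/r\ge q/s$, we put $J=\int_{h_1r}^{h_2r}\psi$. The first part of \eqref{eq:psi} and the monotonicity of $\psi$ give $J\ge0$ and $\int_{h_1s}^{h_1r}\psi=-J$.
Using $\psi(py/r)\ge\psi(y)$ for $y\ge0$, we get
$$
\int_{h_1q}^{h_2p}\psi=\int_{h_1q}^{h_1p}\psi+\int_{h_1p}^{h_2p}\psi\ge-\frac{p-q}{r-s}\,J+\frac pr\,J\ge0.
$$
If $p/r<q/s$, we put $J=-\int_{h_2s}^{h_1s}\psi$. Then $J\ge0$, because $\psi(h_1s)\le0$, and $\int_{h_2s}^{h_2r}\psi=-J$.
Using $\psi(qy/s)\le\psi(y)$ for $y\le0$, we get
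$$
\int_{h_1q}^{h_2p}\psi=\int_{h_2q}^{h_2p}\psi-\int_{h_2q}^{h_1q}\psi\ge-\frac{p-q}{r-s}\,J+\frac qs\,J\ge0.
$$
Thus \eqref{eq:key} is proved.

\emph{Step 3. Adding the variables one by one.} Let $x\in I^n$ be non-constant. We may assume that $x_1\ge\dots\ge x_n$.
We put $L=\log(n-1)$ and $H=\log(x_1/x_n)\le\log T$.
By \eqref{eq:test} with $t=e^{-h}$, homogeneity, \eqref{eq:two} and continuity, we have $\Delta(L,h)\ge0$ for $0\le h\le H$.

We prove \eqref{eq:C} for the vectors $(x_1,\dots,x_m)$ by induction on $m\le n$. For $m=1$ it is an equality. For $2\le m\le n$ let
$$
u(\tau)=\log\sum_{i=1}^{m-1}\Bigl(\frac{x_i}{x_m}\Bigr)^\tau.
$$
This function is convex and $u(0)=\log(m-1)\le L$. Its derivative is a convex combination of the numbers $\log(x_i/x_m)$, so $0\le u'\le H$. Hence \eqref{eq:key} applies.
The induction hypothesis and \eqref{eq:K} give $u[q,p]\ge u[s,r]\ge0$.
Finally, $K_{(x_1,\dots,x_m)}(\tau)=\tau\log x_m+S(u(\tau))$. By the chain rule for divided differences,
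\[
\log\frac{G_{p,q}(x_1,\dots,x_m)}{x_m}=S[u(q),u(p)]\,u[q,p]\ge S[u(s),u(r)]\,u[s,r]=\log\frac{G_{r,s}(x_1,\dots,x_m)}{x_m}.
\]
This completes the induction and the proof.
\end{proof}

\begin{rem}\label{rem:ex}
\begin{enumerate}
\item[(i)] The proof also covers weighted Gini means, in which $\sum x_i^\tau$ is replaced by $\sum\omega_ix_i^\tau$ with fixed $\omega_i>0$, $\sum\omega_i=1$.
Let $\omega=\min_i\omega_i$, and put $t$ in \eqref{eq:test} at a position of weight $\omega$.
In Step 3 one takes $L=\log(1/\omega-1)$ and $u(\tau)=\log\sum_{i<m}(\omega_i/\omega_m)(x_i/x_m)^\tau$, so that again $u(0)\le L$.
Hence the comparability of weighted Gini means depends on the weights only through the smallest one.
\item[(ii)] If one of the four parameters is zero, then \eqref{eq:C} contains only three non-constant power sums.
In that situation reductions to vectors with many equal entries are familiar from the equal variable method of C\^{\i}rtoaje \cite{Cir};
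see also \cite{Har} for the related joint range of R\'enyi entropies.
Theorem \ref{thm3} allows four arbitrary exponents and an arbitrary interval.
\item[(iii)] For rational parameters with $r\ne s$ and $p\ne q$, condition \eqref{eq:test} is a polynomial inequality in a power of $t$.
We illustrate this on the inequality $G_{2,-2}\le G_{1,0}$, whose threshold is known (to our knowledge, it is due to C\^{\i}rtoaje). Here \eqref{eq:test} reads
$$
P_n(t):=(t+n-1)^4\bigl(1+(n-1)t^2\bigr)-n^4t^2(t^2+n-1)\ge0.
$$
We have $P_{10}(t)=9(t-1)^2\bigl((t-6)^2(t^2+50t+14)+150t+225\bigr)$ and $P_{11}(10)<0$.
So the inequality holds on $\R_+^{10}$, but not on $\R_+^{11}$.
\item[(iv)] Let $G_0,G_1,G_2$ be Gini means, and let $G_0$ satisfy \eqref{eq:M}.
Letting $x$ or $y$ tend to zero, we see that $G_0(x+y)\le G_1(x)+G_2(y)$ holds on $\R^n_+$ exactly if $G_0\le G_1$ and $G_0\le G_2$, and this is decided by Theorem \ref{thm3}.
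For general $G_0$ this three-mean inequality was characterized for $n=2$ in \cite{CP}. We do not treat that case for $n\ge3$.
\end{enumerate}
\end{rem}

\subsection{Counterexamples}
\begin{thm}\label{thm4}
Let $n\ge3$ and let $E\subset\R_+^n$ be a finite set. There are parameters with $r+s<p+q$ such that \eqref{eq:C} holds on $\R_+^{n-1}$ and at every point of $E$, but does not hold on $I^n$.
\end{thm}
\begin{proof}
We first compare the arithmetic mean $G_{1,0}$ with $G_{\vartheta,\vartheta}$. Let $k\ge1$, $t>1$ and $x=(t,1,\dots,1)\in\R_+^{k+1}$. Then
$$
G_{1,0}(x)=A:=\frac{t+k}{1+k}\qquad\text{and}\qquad\log G_{\vartheta,\vartheta}(x)=\frac{t^\vartheta}{t^\vartheta+k}\log t.
$$
The last expression is strictly increasing in $\vartheta$, and it is equal to $\log A$ when $\vartheta$ is equal to
$$
\theta_k(t):=\frac1{\log t}\,\log\frac{k\log A}{\log(t/A)}.
$$
By \eqref{eq:K} and the mean value theorem, $0<\theta_k(t)<1$.
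We apply \eqref{eq:two} and \eqref{eq:mono} with $q=0$, $r=s=\theta_k(t)$, $p=1$ and $h=\log t$.
Since $\Delta(-\log k,h)=0$, we obtain $\Delta(-\log(k+1),h)>0$, that is,
\begin{equation}\label{eq:theta}
\theta_{k+1}(t)>\theta_k(t).
\end{equation}
Clearly, $\theta_k(t)\to0$ as $t\to\infty$. For $h\to0$, Taylor's formula gives
$$
\log A=\frac{h}{k+1}+\frac{k\,h^2}{2(k+1)^2}+\frac{k(k-1)\,h^3}{6(k+1)^3}+O(h^4),
$$
and therefore
$$
\theta_k(e^h)=\frac12+\frac{k-1}{24(k+1)}\,h+O(h^2).
$$
Hence $\Theta_k:=\sup_{t>1}\theta_k(t)$ lies in $[1/2,1]$, and $\Theta_k>1/2$ for $k\ge2$.
Whenever $\Theta_k>1/2$, the supremum is attained. Together with \eqref{eq:theta}, this shows that $\Theta_k<\Theta_{k+1}$ for all $k\ge1$.

We fix $\vartheta$ with $\Theta_{n-2}<\vartheta<\Theta_{n-1}$, so that $1/2<\vartheta<1$.
By Theorem \ref{thm3}(d), the inequality $G_{1,0}\le G_{\vartheta,\vartheta}$ holds on $\R_+^{n-1}$. It fails at some $(t,1,\dots,1)\in\R_+^n$ with $t>1$.
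For $\lambda>0$ we now put
$$
r=\lambda,\qquad s=0,\qquad p=q=\lambda\vartheta.
$$
Then $r+s<p+q$. By \eqref{eq:scale}, inequality \eqref{eq:C} becomes $G_{1,0}(x^\lambda)\le G_{\vartheta,\vartheta}(x^\lambda)$.
It holds on $\R_+^{n-1}$ and fails at $(t^{1/\lambda},1,\dots,1)\in\R_+^n$. For large $\lambda$, a multiple of this vector lies in $I^n$.

Finally, let $x\in E$. For constant vectors \eqref{eq:C} is an equality.
Otherwise we may assume by homogeneity that $\max_ix_i=1$, and that the maximum is attained $j<n$ times. Then
$$
\lim_{\lambda\to\infty}G_{1,0}(x^\lambda)=\frac jn<1=\lim_{\lambda\to\infty}G_{\vartheta,\vartheta}(x^\lambda).
$$
As $E$ is finite, every sufficiently large $\lambda$ has all the required properties.
\end{proof}

\begin{rem}
The choice $E=\{(a,\dots,a,b),(a,b,\dots,b)\}$ shows that Conjecture 1 of \cite{GP} fails for every $n\ge3$ and every interval with $T<\infty$.
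An explicit counterexample is $G_{2,-2}\le G_{1,0}$ with $n=11$ and $I=[1,12]$.
Indeed, in the notation of Remark \ref{rem:ex}(iii), $P_{11}(12)$ and $P_{11}(1/12)$ are positive, while $P_{11}(10)$ is negative.
Theorem \ref{thm4} also shows that all the inclusions $\Gamma_2(I)\supset\Gamma_3(I)\supset\cdots$ of \cite[Theorem 4]{GP} are strict, for every interval $I$.
\end{rem}

\begin{rem}
Conjecture 2 of \cite{GP} concerns $T=\infty$. It states that it suffices to check \eqref{eq:C} at those $x$ with $G_{r,s}(x)=1$
for which the vector $(\chi'_{p,q}(x_i))_i$ is a multiple of $(\chi'_{r,s}(x_i))_i$.
In this form it is false: for the invalid inequality $G_{2,0}\le G_{1,0}$, the only such point is $(1,\dots,1)$.
It becomes true once two boundary conditions are added. Let
$$
x(t)=\frac{(t,1,\dots,1)}{G_{r,s}(t,1,\dots,1)}\qquad\text{and}\qquad\Phi(t)=\sum_{i=1}^n\chi_{p,q}(x_i(t)).
$$
By Theorem \ref{thm3}, inequality \eqref{eq:C} holds on $I^n$ exactly if $\Phi\ge0$ on $\R_+$.
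So it is necessary that $\liminf\Phi(t)\ge0$ both as $t\to0$ and as $t\to\infty$.
If these two conditions hold and \eqref{eq:C} fails, then $\Phi$ has a negative minimum at some $t$.
The vectors $(\chi'_{p,q}(x_i(t)))_i$ and $(\chi'_{r,s}(x_i(t)))_i$ are then orthogonal to $x'(t)\ne0$, and all three lie in the plane $\{y:y_2=\dots=y_n\}$.
The second vector is non-zero by \eqref{eq:euler}, so the first one is a multiple of it.
Hence \eqref{eq:C} fails at one of the points named in the conjecture.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Beck} E.~F. Beckenbach, \emph{A class of mean value functions}, Amer. Math. Monthly \textbf{57} (1950), 1--6.

\bibitem{Bullen} P.~S. Bullen, \emph{Handbook of means and their inequalities}, Kluwer, Dordrecht, 2003.

\bibitem{Cir} V. C\^{\i}rtoaje, \emph{The equal variable method}, J. Inequal. Pure Appl. Math. \textbf{8} (2007), Article 15.

\bibitem{CP} P. Czinder and Zs. P\'ales, \emph{A general Minkowski-type inequality for two variable Gini means}, Publ. Math. Debrecen \textbf{57} (2000), 203--216.

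\bibitem{DL} Z. Dar\'oczy and L. Losonczi, \emph{\"Uber den Vergleich von Mittelwerten}, Publ. Math. Debrecen \textbf{17} (1970), 289--297.

\bibitem{DK} G. Debreu and T.~C. Koopmans, \emph{Additively decomposed quasiconvex functions}, Math. Programming \textbf{24} (1982), 1--38.

\bibitem{Dresher} M. Dresher, \emph{Moment spaces and inequalities}, Duke Math. J. \textbf{20} (1953), 261--271.

\bibitem{Gini} C. Gini, \emph{Di una formula comprensiva delle medie}, Metron \textbf{13} (1938), 3--22.

\bibitem{GP} R. Gr\"unwald and Zs. P\'ales, \emph{Comparison of Gini means with fixed number of variables}, arXiv:2408.07658.

\bibitem{GP2} R. Gr\"unwald and Zs. P\'ales, \emph{Local and global H\"older- and Minkowski-type inequalities for nonsymmetric generalized Bajraktarevi\'c means}, arXiv:2412.05648.

\bibitem{Har} P. Harremo\"es, \emph{Joint range of R\'enyi entropies}, arXiv:0904.2477.

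\bibitem{Los} L. Losonczi, \emph{Subadditive Mittelwerte}, Arch. Math. (Basel) \textbf{22} (1971), 168--174.

\bibitem{LP} L. Losonczi and Zs. P\'ales, \emph{Minkowski's inequality for two variable Gini means}, Acta Sci. Math. (Szeged) \textbf{62} (1996), 413--425.

\bibitem{Pal88} Zs. P\'ales, \emph{Inequalities for sums of powers}, J. Math. Anal. Appl. \textbf{131} (1988), 265--270.

\bibitem{Pal92} Zs. P\'ales, \emph{Comparison of two variable homogeneous means}, General Inequalities 6, Birkh\"auser, Basel, 1992, 59--70.

\bibitem{PP} Zs. P\'ales and P. Pasteczka, \emph{On the Jensen convexity of quasideviation and Bajraktarevi\'c means}, arXiv:2302.10061.

\end{thebibliography}

\end{document}
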